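\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\def\exc{\mathrm{exc}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\prf{\emph{Proof: }}
\def\qed{\hfill$\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Extremal sets and global stability for a vertex Tur\'an problem in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_d\subseteq\{0,1\}^d$ consist of the vertices of weight at most one and those vertices of weight two that correspond to the edges of a balanced complete bipartite graph. Johnson and Talbot proved that a $G_d$-free subset of $\{0,1\}^n$ has density at most $2/3+o(1)$, and that near-extremal sets satisfy a local form of stability.

We show that for large $n$ every $G_d$-free set $S$ satisfies $|S\Delta T|\leq C_d\sqrt n\,(|T|-|S|)$, where $T$ is the union of two classes of some 3-colouring in which every copy of $G_d$ receives all three colours. The factor $\sqrt n$ is best possible. This gives global stability in the optimal range and the structure of the extremal sets.

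It follows that the extremal number is $\frac23 2^n+2^{(1-\gamma_d+o(1))n}$ for some $\gamma_d>0$, so the error in the density is exponentially small. We find the extremal number exactly for $d=3$, and show that the natural extension of this formula fails for large $d$.
\end{abstract}

\section{Introduction}
Write $V_n=\{0,1\}^n$ for the vertex set of the hypercube $\mathcal{Q}_n$, in which two vertices are adjacent when they differ in a single coordinate. The \emph{weight} $|x|$ of a vertex is the size of its support. A \emph{copy} of $F\subseteq V_d$ is the image of $F$ under an injective edge-preserving map $V_d\to V_n$. A set containing no copy of $F$ is \emph{$F$-free}, and $\exc(n,F)$ is the largest size of an $F$-free subset of $V_n$. The limit $\lambda(F)$ of $\exc(n,F)/2^n$ is the \emph{vertex Tur\'an density} of $F$.

By a \emph{colouring} we mean a map $f:V_n\to\FF_3$, and we put
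\[
T_f=\{x\in V_n:f(x)\neq0\}.
\]
A colouring is \emph{linear} if it has the form $c\pm x_1\pm\cdots\pm x_n$, and then we call $T_f$ \emph{layered}. Up to automorphisms of $\mathcal{Q}_n$, the layered sets are those obtained by omitting every third layer. They solve the problem for the square $V_2$.

\begin{thm}[Kostochka \cite{K}, Johnson and Entringer \cite{JE}]\label{K:thm}
If $n\geq2$ then $\exc(n,V_2)=\lceil 2^{n+1}/3\rceil$, and every $V_2$-free set of this size is layered.
\end{thm}

Let $e_1,e_2,\ldots$ be the unit vectors, and for $d\geq2$ let
\[
G_d=\{0\}\cup\{e_i:i\in[d]\}\cup\{e_i+e_j:i,j\in[d],\ i\not\equiv j \bmod 2\}.
\]
Thus $G_2$ is a square and $G_3$ is a pair of squares with a common edge. Johnson and Talbot proved an analogue of the Erd\H os--Stone theorem for these configurations.

\begin{thm}[Johnson and Talbot \cite{JT}]\label{JT:thm}
For every $d\geq2$ we have $\lambda(G_d)=2/3$.
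\end{thm}

Their proof bounds the density by $2/3+O(n^{-1/d})$. They also showed that a near-extremal set resembles a layered set within distance two of a typical vertex. They gave an example, of density $2/3-\Theta(n^{-1/2})$, in which this resemblance is not global, and they raised the problem of finding exact values and extremal examples.

The later work known to us concerns densities. Baber \cite{B} used flag algebras to show that $V_3$ with one vertex removed, which contains $G_3$, also has density $2/3$. Ellis, Ivan and Leader \cite{EIL} showed that unions of layers are far from optimal for $V_d$ when $d$ is large, and Peji\'c \cite{P} proved that $\lambda(V_d)=1-2^{-d+o(d)}$. For $G_d$ with $d\geq3$ we know of no exact result, no description of the extremal sets, and no error term better than a power of $n$. By contrast, when a fixed star is forbidden the extremal number is exactly $2^{n-1}$ for large $n$, by a theorem of Chung, F\"uredi, Graham and Seymour \cite{CFGS} that was later sharpened by Huang \cite{H}.

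\section{Results}
In the terminology of Alon, Krech and Szab\'o \cite{AKS}, a colouring $f$ is \emph{$G_d$-polychromatic} if every copy of $G_d$ receives all three colours. In this case we call $T_f$ a \emph{$d$-canonical} set. Such a set is $G_d$-free, and every layered set is $d$-canonical.

Our main result says that every $G_d$-free set is dominated by a canonical one, and that its distance from this set is controlled by the loss in size.

\begin{thm}\label{main:thm}
For each $d\geq2$ there are $C,c>0$ and $n_0$ such that the following hold for $n\geq n_0$.
\begin{itemize}
\item[(i)] (Global stability) For every $G_d$-free $S\subseteq V_n$ there is a $d$-canonical set $T$ with
\[
|S\Delta T|\leq C\sqrt n\,(|T|-|S|).
\]
In particular every $G_d$-free set of maximum size is $d$-canonical.
\item[(ii)] (Size) Every $d$-canonical set has size within $2^{(1-c)n}$ of $\frac23 2^n$. Hence
\[
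\exc(n,G_d)\leq\left(\tfrac23+2^{-cn}\right)2^n.
\]
\item[(iii)] (Sharpness) There is a $V_2$-free set $S$ with $|S|\geq(2/3-C/\sqrt n)2^n$ such that $|S\Delta T|\geq c2^n$ for every $d$-canonical set $T$.
\end{itemize}
\end{thm}

So a $G_d$-free set of density $2/3-o(n^{-1/2})$ is within $o(2^n)$ of a canonical set, and this range cannot be enlarged to $2/3-O(n^{-1/2})$. For a set of density $2/3-\epsilon$ we can average (i) over subcubes of dimension $m\geq n_0$. The mean relative distance from a canonical set is then at most $C\sqrt m(\epsilon+2^{-cm})$, which gives local stability in subcubes of dimension up to $o(\epsilon^{-2})$.

Polychromatic colourings turn out to be very restricted. Let $\partial_if(x)$ be the value of $f$ with $x_i$ set to $1$ minus its value with $x_i$ set to $0$. The coordinate $i$ is \emph{$D$-regular} for $f$ if $\partial_if$ is nowhere zero and depends on at most $D$ coordinates. The colouring $f$ is \emph{$D$-regular} if all but at most $D$ coordinates are $D$-regular for it. The $0$-regular colourings are the linear ones.

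\begin{thm}\label{reg:thm}
For each $d\geq2$ there is $D=D(d)$ such that every $G_d$-polychromatic colouring of a hypercube, of any dimension, is $D$-regular.
\end{thm}

For an example, split $[n]$ into $m$ non-empty blocks of size at most $d-1$, let $y_j\in\{0,1\}$ be the parity of $x$ on the $j$th block, and take the \emph{block colouring} $c\pm y_1\pm\cdots\pm y_m$. A complete bipartite graph is connected, so every copy of $G_d$ contains a square whose two directions lie in different blocks. This square receives all three colours. Therefore
\begin{equation}\label{block:eq}
\exc(n,G_d)\geq 2^{n-m}\left\lceil 2^{m+1}/3\right\rceil,\qquad m=\lceil n/(d-1)\rceil.
\end{equation}
For $d=2$ this is an equality by Theorem \ref{K:thm}. The same is true for $d=3$.

\begin{thm}\label{g3:thm}
Let $n$ be sufficiently large. The $2$-canonical sets are the layered sets, and the $3$-canonical sets are the sets $T_f$ where $f$ is a block colouring with blocks of size at most two. Consequently
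\[
\exc(n,G_3)=2^{\lfloor n/2\rfloor}\left\lceil 2^{\lceil n/2\rceil+1}/3\right\rceil.
\]
\end{thm}

One might expect equality in (\ref{block:eq}) for every $d$. Our next result shows that the second-order term always has an exponential growth rate, but that for large $d$ this rate is not the one in (\ref{block:eq}). We do not determine it for any $d\geq4$.

\begin{thm}\label{gamma:thm}
For each $d\geq2$ there is a constant $0<\gamma_d\leq1/(d-1)$ such that
\[
\exc(n,G_d)=\tfrac23\,2^n+2^{(1-\gamma_d+o(1))n}.
\]
As $d\to\infty$ we have $2^{-O(d)}\leq\gamma_d\leq O(d^{-4/3})$.
\end{thm}

The factor $\sqrt n$ in Theorem \ref{main:thm} comes from a statement about polynomials. Every function $V_m\to\FF_3$ is given by a unique multilinear polynomial, and \emph{degree} will always refer to this polynomial. For locally constant functions the following result is a consequence of Harper's vertex isoperimetric inequality \cite{Ha}.

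\begin{thm}\label{test:thm}
For each $r\geq1$ there is $C_r$ with the following property. Let $m\geq1$, $H\subseteq V_m$ and $h:V_m\to\FF_3$. If $h$ has degree at most $r$ on every $(r+1)$-dimensional subcube disjoint from $H$, then $h$ differs from some polynomial of degree at most $r$ at no more than $C_r\sqrt m\,|H|$ vertices.
\end{thm}

\section{Proofs}
Besides Theorem \ref{K:thm} and Ramsey's theorem we quote three results. The last two are needed only for the estimates as $d\to\infty$ in Theorem \ref{gamma:thm}. The \emph{sensitivity} of a function $g$ on $V_m$ is the maximum over $x$ of the number of neighbours $y$ of $x$ with $g(y)\neq g(x)$.

\begin{thm}[K\H ov\'ari, S\'os and Tur\'an \cite{KST}]\label{kst:thm}
A graph on $n$ vertices with no copy of a fixed complete bipartite graph has $o(n^2)$ edges.
\end{thm}

\begin{thm}[Huang \cite{H}, with Nisan \cite{N}]\label{huang:thm}
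A two-valued function on $V_m$ of sensitivity $s$ is computed by a decision tree whose depth is bounded by a fixed polynomial in $s$.
\end{thm}

\begin{thm}[Weil \cite{W}]\label{weil:thm}
If $q$ is a power of two and $\chi$ is a non-trivial additive character of $\FF_q^2$, then $|\sum_{u\in\FF_q}\chi(u,u^3)|\leq2\sqrt q$.
\end{thm}

Vertices are added modulo two, $e_A$ is the vertex with support $A$, and $Q(x,J)=\{x+e_A:A\subseteq J\}$ is the subcube through $x$ with \emph{directions} $J$. A \emph{facet} is a subcube of codimension one. All our definitions apply inside subcubes, and being layered or canonical is preserved by restriction and by automorphisms. We write $\mu$ for density in the whole cube and $\mu_Y$ for density in a subcube $Y$. All random choices are uniform.

\begin{lem}\label{basic:lem}
The following hold in $V_m$.
\begin{itemize}
\item[(i)] A non-zero function of degree at most $r$ is non-zero on a set of density at least $2^{-r}$, and at some vertex of weight at most $r$.
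\item[(ii)] Suppose that $1_T$ has degree at most $r$ and $J\subseteq[m]$. The set of $x$ for which the pattern $(1_T(x+e_A))_{A\subseteq J}$ has a given property is empty or has density at least $2^{-r2^{|J|}}$.
\item[(iii)] If $0<\mu(Z)\leq2^{-s}$ then some $s$-dimensional subcube contains exactly one point of $Z$.
\item[(iv)] If $1_B$ has degree at most $r$ then $\left|\E_x[1_B(x)(m-2|x|)]\right|\leq r$.
\end{itemize}
\end{lem}
Part (i) is standard. Part (iv) is an analogue over $\FF_3$ of the level-one Fourier bound of Chattopadhyay, Hatami, Lovett and Tal \cite{CHLT}, and is likewise proved by counting dimensions.

\medskip
\prf
For (i), the function is not identically zero on any subcube whose directions are the variables of a fixed monomial of top degree. It is also non-zero at the vertex whose support is the set of variables of a minimal monomial. In (ii) the indicator of the set is a multilinear polynomial in the $2^{|J|}$ entries of the pattern, so (i) applies.

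For (iii), as long as two points of $Z$ remain, fix a coordinate on which they differ so as to keep the smaller part of $Z$. A single point remains after at most $\log_2|Z|\leq m-s$ steps.

For (iv), consider the functions
\[
1_B(x)\prod_{i:y_i=1}x_i\quad(y\in B),\qquad (1-1_B(x))\prod_{i:y_i=0}(1-x_i)\quad(y\notin B).
\]
Each family is triangular and the two families have disjoint supports, so together they form a basis of the functions on $V_m$. For every $j$, a basis has at most as many elements of degree at most $j$ as the monomial basis has. So its degrees sum to at least $m2^{m-1}=\sum_y(m-|y|)$. Thus
\[
r2^m+\sum_{y\in B}|y|+\sum_{y\notin B}(m-|y|)\geq\sum_y(m-|y|),
\]
that is $\sum_{y\in B}(m-2|y|)\leq r2^m$. Flipping every coordinate gives the other inequality.
\qed

\medskip
With $\omega=e^{2\pi i/3}$, every colouring satisfies
\begin{equation}\label{omega:eq}
\mu(T_f)=\tfrac23-\tfrac23\,\mathrm{Re}\,\E\,\omega^{f}.
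\end{equation}
If $f$ is linear on $V_m$ then $|\E\,\omega^f|=2^{-m}$, so a layered set has size within $2/3$ of $\frac232^m$. Since $1_{T_f}=f^2$, Lemma \ref{basic:lem} (i) shows that distinct layered sets differ on at least a quarter of the cube.

Given a set $T$ and a coordinate $a$, define a colouring $f_{T,a}$ as follows. An edge in direction $a$, with ends $x^0,x^1$ where $x^0_a=0$, receives the colours $(0,1)$, $(1,2)$, $(2,0)$ or $(0,0)$ according as $T$ contains only $x^1$, both ends, only $x^0$, or neither end. This colouring is non-zero exactly on $T$. Moreover
\begin{equation}\label{fa:eq}
\text{if $T=T_f$ and $\partial_af$ is nowhere zero, then }f_{T,a}=(\partial_af)f,
\end{equation}
because $(\partial_af)f$ has the same zeros as $f$ and increases by one in direction $a$. In particular a layered set determines its linear colouring up to sign.

\bigskip
\emph{Proof of Theorem \ref{reg:thm}: }
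Choose $s=s(d)$ so that, whenever the subsets of size at most three of an $s$-set are given nine labels, there is a $(d+1)$-subset within which the label depends only on size.

Let $f$ be $G_d$-polychromatic. Take a vertex $x$, a direction $i$ and any $s$ other directions. We claim that these contain a set $J$ of size $d+1$ such that, for some $\alpha,\alpha'\in\{\pm1\}$ and all $A\subseteq J$ with $|A|\leq3$,
\begin{equation}\label{ap:eq}
f(x+e_A)=f(x)+\alpha|A|,\qquad f(x+e_i+e_A)=f(x+e_i)+\alpha'|A|.
\end{equation}
Indeed, we can choose $J$ so that both left-hand sides depend only on $|A|$. Write $f(x+e_A)=v_{|A|}$. Copies of $G_d$ based at $x$ and at $x+e_j$, with $j\in J$, show that $\{v_0,v_1,v_2\}=\{v_1,v_2,v_3\}=\FF_3$. So $v_0,\ldots,v_3$ is an arithmetic progression with non-zero difference. The same argument applies at $x+e_i$.

By (\ref{ap:eq}) each vertex has at most $s$ neighbours of its own colour. Let $Z_i=\{\partial_if=0\}$, regarded as a subset of the cube on the coordinates other than $i$. Then $\sum_i\mu(Z_i)\leq s$. The case $|A|=3$ of (\ref{ap:eq}) shows that no $s$-dimensional subcube contains exactly one point of $Z_i$. By Lemma \ref{basic:lem} (iii), each $Z_i$ is empty or has density greater than $2^{-s}$. So at most $s2^s$ of these sets are non-empty.

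Suppose that $Z_i$ is empty. Then $\alpha=\alpha'$ whenever (\ref{ap:eq}) holds, since otherwise the two progressions would meet. Hence $\partial_if$ has sensitivity less than $s$. We finish as in Simon's theorem on functions of bounded sensitivity \cite{S}. For $j\neq i$ let $W_j=\{\partial_j\partial_if\neq0\}$, in the cube on the coordinates other than $i,j$. A point of $W_j$ has fewer than $2s$ neighbours outside $W_j$, so by Lemma \ref{basic:lem} (iii) the set $W_j$ is empty or has density greater than $4^{-s}$. As $\sum_j\mu(W_j)<s$, the function $\partial_if$ depends on at most $s4^s$ coordinates. We may take $D=s4^s$.
\qed

\medskip
A $D$-regular colouring $f$ of $V_m$ has degree at most $D+1$, so $1_{T_f}$ has degree at most $2D+2$. Join two regular coordinates $i,j$ if $\partial_i\partial_jf$ is not identically zero. This graph has maximum degree at most $D$, so it has an independent set $I$ with $|I|\geq(m-D)/(D+1)$. The colouring is linear on every subcube with directions $I$. Hence
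\begin{equation}\label{size:eq}
\left|\mu(T_f)-\tfrac23\right|\leq\epsilon_m,\qquad\text{where }\epsilon_m=2^{1-m/(D+1)}.
\end{equation}

A colouring is \emph{proper} if adjacent vertices have different colours.

\begin{lem}\label{small:lem}
In sufficiently large dimension, every $G_3$-polychromatic colouring is a block colouring with blocks of size at most two, and every $G_2$-polychromatic colouring is linear.
\end{lem}
\prf
Let $f$ be $G_3$-polychromatic and suppose that $f(x)=f(x+e_i)=u$. Apply (\ref{ap:eq}), take distinct $j,k,l\in J$, and consider the edges $\{x+e_A,x+e_i+e_A\}$. If $\alpha=\alpha'$, those with $A=\emptyset,\{j\},\{k\}$ form a copy of $G_3$ coloured with $u$ and $u+\alpha$. If $\alpha=-\alpha'$, those with $A=\{j\},\{j,k\},\{j,l\}$ form a copy that misses $u$. So $f$ is proper.

Around a properly coloured square two increments are $+1$ and two are $-1$. It follows that a square with directions $i,j$ has only two colours exactly when $\partial_i\partial_jf\neq0$ on it. No edge lies in two such squares, so $g=\partial_if$ has sensitivity at most one. If $g(x)\neq g(x+e_j)$ then neither value changes under a step in any other direction. By connectivity, all squares with directions $i,j$ then have two colours.

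The pairs $\{i,j\}$ with this property form a matching, and all other mixed derivatives vanish. So $f$ is a block colouring whose blocks are these pairs and the remaining singletons. If $f$ is $G_2$-polychromatic then the matching is empty.
\qed

\medskip
In the next proof, the induction with a concave function follows Talagrand's approach to isoperimetry \cite{T}. The gluing of polynomials from facets follows Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ}.

\bigskip
\emph{Proof of Theorem \ref{test:thm}: }
Put $\theta=2^{-r}$. The hypothesis on $(h,H)$ is preserved by restricting to subcubes, flipping coordinates and subtracting polynomials of degree at most $r$. For a subcube $Y$ let $P_Y$ be a polynomial of degree at most $r$ that is nearest to $h$ on $Y$, and let $\rho(Y)=\mu_Y(h\neq P_Y)$. Let $\kappa(m)$ be the least constant such that $\rho(V_m)\leq\kappa(m)\mu(H)$ for every pair satisfying the hypothesis.

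We start with a crude bound. For $x,y\in V_m$ put $w^j=(x_1,\ldots,x_{j-1},y_j,\ldots,y_m)$. Every function $g$ satisfies $g(w^i)=g(y)+\sum_{j<i}(x_j-y_j)\partial_jg(w^j)$. Iterating this, and writing $\partial_A=\prod_{j\in A}\partial_j$, we obtain
\[
h(x)=\sum_{|A|\leq r}\partial_Ah(y)\prod_{j\in A}(x_j-y_j)+\sum_{|A|=r+1}\partial_Ah(w^{\min A})\prod_{j\in A}(x_j-y_j).
\]
For random $x,y$, each term of the second sum is non-zero with probability at most $2^{r+1}\mu(H)$. Fixing a suitable $y$ gives $\kappa(m)\leq(2m)^{r+1}$.

Fix $N$ and let $M=\max_{1\leq m\leq N}\kappa(m)/\sqrt m$. We must bound $M$ independently of $N$. All dimensions below are at most $N$. For an integer $q$ to be chosen, let
\[
\Lambda=\frac{16r}{\theta}\left((2q)^{r+2}+\frac{6M}{\sqrt q}\right).
\]

\medskip
\emph{Step 1.} Let $B=\{h\neq0\}$ and $b_i=\E[1_B(x)(1-2x_i)]$. We show that if $\mu(B)<\theta/2$ then
\begin{equation}\label{level:eq}
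\frac1m\sum_{i=1}^m|b_i|\leq\Lambda\mu(H).
\end{equation}
Flip coordinates so that every $b_i\geq0$. For a function $g$ on $Y$, let $\tau_Y(g)$ be the mean of $\frac12(1_{g(x^0)\neq0}-1_{g(x^1)\neq0})$ over the edges of $Y$, where $x^0$ is the lower end and $x^1$ the upper end. The left side of (\ref{level:eq}) is $\tau_{V_m}(h)$. If $P$ has degree at most $r$ then $1_{P\neq0}=P^2$, so Lemma \ref{basic:lem} (iv) gives $|\tau_Y(P)|\leq2r/\dim Y$.

Put $m_0=m$ and $m_{j+1}=\lceil m_j/2\rceil$, stopping at $m_p=1$. Take a random chain of subcubes $V_m=Y_0\supset\cdots\supset Y_p$ with these dimensions, and write $P_j=P_{Y_j}$ and $t_j=\E\,\tau_{Y_j}(P_j)$. By Lemma \ref{basic:lem} (i) we have $P_0=0$, so $t_0=0$. Also $P_p=h$ on $Y_p$, so $t_p=\tau_{V_m}(h)$.

Averaging over edges gives $t_j=\E\,\tau_{Y_{j+1}}(P_j)$. The polynomial $P_{j+1}$ is the restriction of $P_j$ unless $\mu_{Y_{j+1}}(h\neq P_j)\geq\theta/2$. By Markov's inequality this event has probability at most $2\kappa(m_j)\mu(H)/\theta$. Hence
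\[
|t_{j+1}-t_j|\leq\frac{4r}{m_{j+1}}\cdot\frac{2\kappa(m_j)\mu(H)}{\theta}\leq\frac{16r}{\theta}\cdot\frac{\kappa(m_j)}{m_j}\,\mu(H).
\]
The terms $\kappa(m_j)/m_j$ with $m_j\leq q$ sum to at most $(2q)^{r+2}$. As $m_j/m_{j+1}\geq3/2$, the others sum to at most $M\sum_{m_j>q}m_j^{-1/2}\leq6M/\sqrt q$. This proves (\ref{level:eq}).

\medskip
\emph{Step 2.} Let $\Phi(t)=t(\theta/2-t)$. We prove by induction on $m$ that
\[
\Phi(\mu(B))\leq2\Lambda\sqrt m\,\mu(H).
\]
This is trivial if $m=0$ or $\mu(B)\geq\theta/2$. Otherwise choose $i$ minimising $|b_i|$. Since $\sum_jb_j^2\leq1$ we have $|b_i|\leq m^{-1/2}$, so (\ref{level:eq}) gives $b_i^2\leq\Lambda\mu(H)/\sqrt m$. The densities of $B$ in the two facets obtained by fixing $x_i$ are $\mu(B)\pm b_i$. Thus
\begin{align*}
\Phi(\mu(B))&=\tfrac12\Phi(\mu(B)+b_i)+\tfrac12\Phi(\mu(B)-b_i)+b_i^2\\
&\leq\Lambda\left(2\sqrt{m-1}+m^{-1/2}\right)\mu(H)\leq2\Lambda\sqrt m\,\mu(H).
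\end{align*}
Applying this to $h-P_Y$ on a subcube $Y$ of $V_m$, we see that
\begin{equation}\label{near:eq}
\rho(Y)\leq\theta/4\quad\text{implies}\quad\rho(Y)\leq8\theta^{-1}\Lambda\sqrt m\,\mu_Y(H).
\end{equation}

\medskip
\emph{Step 3.} Put $K=r+3$ and $\zeta=\theta/(4K)$. We claim that if $\dim Y\geq K$ and $\rho(Y)>\theta/4$, then $Y$ has two opposite facets that both have $\rho>\zeta$.

If not, we may assume that for each $l\in[K]$ the function $h$ is within relative distance $\zeta$ of a polynomial $R_l$ of degree at most $r$ on the facet $x_l=0$. Two of these polynomials differ on a fraction at most $4\zeta<\theta$ of the intersection of their facets, so they agree there. Define $R$ by giving each monomial of degree at most $r$ its coefficient in $R_l$, for any $l\in[K]$ such that $x_l$ does not occur in it. Then $R$ restricts to every $R_l$, and so $\rho(Y)\leq K\zeta/2+2^{-K}=\theta/4$. This proves the claim.

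If $\rho(V_m)>\theta/4$, apply the claim repeatedly, always passing to the one of the two facets in which $H$ is less dense. We reach a subcube $Y$ with $\mu_Y(H)\leq\mu(H)$ and $\rho(Y)>\zeta$, and with either $\rho(Y)\leq\theta/4$ or $\dim Y<K$. In the first case (\ref{near:eq}) gives $\sqrt m\,\mu(H)\geq\theta\zeta/(8\Lambda)$. In the second case $H$ meets $Y$, since $\rho(Y)>0$, and so $\mu(H)\geq2^{-K}$.

Using $\rho(V_m)\leq1$ in these cases, and (\ref{near:eq}) when $\rho(V_m)\leq\theta/4$, we conclude that
\[
M\leq\frac{8\Lambda}{\theta\zeta}+2^K.
\]
If $q$ is large in terms of $r$, the coefficient of $M$ on the right is at most $1/2$. So $M$ is bounded in terms of $r$.
\qed

\medskip
Our next aim is to transfer Theorem \ref{test:thm} from polynomials to canonical sets.

\begin{lem}\label{recolour:lem}
Let $m$ be sufficiently large in terms of $d$ and $D'$. If $f$ is a $D'$-regular colouring of $V_m$ and $T_f$ is $G_d$-free, then $T_f$ is $d$-canonical.
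\end{lem}
\prf
Here ``bounded'' means bounded in terms of $d$ and $D'$. For a regular coordinate $a$, let $N(a)$ consist of $a$ and the regular coordinates on which $\partial_af$ depends. This relation is symmetric, so each coordinate lies in at most $D'+1$ of the sets $N(a)$.

Setting all regular coordinates to zero in $\partial_af$ leaves a $\pm1$-valued function of the irregular coordinates. There are boundedly many such functions, so one of them, $\sigma$ say, arises for all $a$ in a set $K$ of size $\Omega(m)$. Let $g=\sigma f$. Then $T_g=T_f$ and $g$ has bounded degree. We show that $g$ is $G_d$-polychromatic.

Suppose that a copy $x+F$ of $G_d$ misses the colour $u$, where $F$ is a copy based at $0$. The function $y\mapsto\prod_{v\in F}(g(y+v)-u)$ has bounded degree and is non-zero at $x$. By Lemma \ref{basic:lem} (i) we may assume that $x$ has bounded weight. So $x+F\subseteq Q(0,J)$ for some $J$ of bounded size.

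Choose $a,b\in K$ with $N(a)$ disjoint from $J$ and $N(b)$ disjoint from $J\cup\{a\}$. For $y\in Q(0,J)$ we have $\partial_af(y)=\partial_bf(y+e_a)=\sigma(y)$. Hence $g(y+e_a)=g(y)+1$ and $g(y+e_a+e_b)=g(y)+2$. One of the translates of $x+F$ by $0$, $e_a$ and $e_a+e_b$ therefore misses the colour $0$. It lies in $T_f$, which is a contradiction.
\qed

\medskip
From now on fix $d$, let $D=D(d)$ and $r=2D+2$, and write ``canonical'' for ``$d$-canonical''. The indicator of a canonical set has degree at most $r$.

\begin{lem}\label{local:lem}
There are $L$ and $C_1$, depending only on $d$, with the following property. Let $m\geq1$ and $S,H\subseteq V_m$, and suppose that $S$ is canonical on every subcube of dimension at most $L$ that is disjoint from $H$. Then $\mu(S\Delta T)\leq C_1\sqrt m\,\mu(H)$ for some canonical set $T$.
\end{lem}
\prf
We first show that, for large $L$, a set $T$ that is canonical on every subcube of dimension at most $L$ is canonical. We may assume that $m>L\geq\max\{d,r+1\}$. Then $T$ is $G_d$-free, $1_T$ has degree at most $r$, and each $f_{T,a}$ has degree at most $2r+1$. By Lemma \ref{recolour:lem} it is enough to show that $f_{T,a}$ is $2D$-regular for some $a\in[D+1]$.

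Suppose not, so that each of these colourings has $2D+1$ coordinates $i$ that are not $2D$-regular. For each such pair $a,i$, either $1-(\partial_if_{T,a})^2$ is not identically zero, or there are $2D+1$ values of $j$ for which $\partial_j\partial_if_{T,a}$ is not identically zero. By Lemma \ref{basic:lem} (i) all these facts are witnessed at vertices of bounded weight. So there is $J\supseteq[D+1]$, of size bounded in terms of $D$, such that none of the $D+1$ colourings is $2D$-regular on $Q(0,J)$. We take $L$ to exceed this bound.

On $Q(0,J)$ we now have $T=T_f$ for a $D$-regular colouring $f$, and some $a\in[D+1]$ is regular for $f$. By (\ref{fa:eq}), $f_{T,a}=(\partial_af)f$ on this subcube. If $i$ is regular for $f$ and $\partial_af$ does not depend on $x_i$, then $\partial_if_{T,a}=(\partial_af)(\partial_if)$, so $i$ is $2D$-regular for $f_{T,a}$. This covers all but $2D$ coordinates, contradicting the choice of $J$.

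Now consider $S$ and $H$. By enlarging $C_1$ we may assume that $\sqrt m\,\mu(H)$ is smaller than any given constant depending on $d$. Theorem \ref{test:thm} gives a polynomial $P$ of degree at most $r$ with $\alpha=\mu(P\neq1_S)\leq C_r\sqrt m\,\mu(H)$. The function $P^2-P$ vanishes outside a set of density $\alpha$, so it is zero by Lemma \ref{basic:lem} (i). Thus $P=1_T$ for some set $T$.

For $|J|\leq L$, the set of $x$ such that $T$ is not canonical on $Q(x,J)$ has density at most $2^L(\alpha+\mu(H))$. By Lemma \ref{basic:lem} (ii) it is empty. So $T$ is canonical.
\qed

\medskip
The last ingredient is a robust form of Theorem \ref{K:thm}, with a constant that does not depend on the dimension. If $S$ is $V_2$-free on a cube $Y$, choose a layered set $T\subseteq Y$ nearest to $S\cap Y$ and put
\[
\phi(Y)=\mu_Y(T)-\mu_Y(S).
\]

\begin{lem}\label{square:lem}
There is an absolute constant $k_0$ such that, if $m\geq k\geq k_0$ and $S\subseteq V_m$ is $V_2$-free, then
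\[
\phi(V_m)\geq2^{-k-1}\,\PP(S\text{ is not layered on }Y),
\]
where $Y$ is a random $k$-dimensional subcube.
\end{lem}
\prf
Let $T$ be the chosen layered set nearest to $S$. The \emph{excess} of $S$ on a subcube $Y$ is $|S\cap Y|-\frac23|Y|$. Call $Y$ \emph{extremal} if this is positive. In dimension at least two, Theorem \ref{K:thm} shows that on an extremal subcube $S$ is layered and has excess at most $2/3$. On any other subcube the excess is at most $-1/3$.

\medskip
\emph{Claim 1. If $m$ is large and $\mu(S\Delta T)\geq1/16$, then $|T|-|S|\geq2m^2$.}

Let $j=\lfloor m/20\rfloor$. It is enough to show that $S$ has excess less than $-2^j/12$, so suppose otherwise. Choose disjoint sets $J_1,\ldots,J_{19}$ of $j$ coordinates, and a further coordinate $a$. Fixing the coordinates in $J_t$ gives a family of $2^j$ subcubes. If a fraction $p$ of these are extremal, then $S$ has excess at most $2^j(p-1/3)$. So $p\geq1/4$.

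On each extremal subcube in these families, take the linear colouring that defines $S$ and in which $x_a$ has coefficient $1$. Two subcubes from different families meet in a subcube that has $a$ as a direction, and by (\ref{fa:eq}) their colourings agree there. Every coordinate is a direction in at least 18 of the families, so its coefficient is the same in all the colourings in which it appears. Subtracting this common linear part leaves a constant on each subcube, and these constants agree for the same reason.

Hence a single layered set agrees with $S$ on all these extremal subcubes. As the $J_t$ are disjoint, the vertices they do not cover have density at most $(3/4)^{19}<1/16$. This is a contradiction.

\medskip
\emph{Claim 2. If $m\geq4$ and $0<\mu(S\Delta T)<1/16$, then $|T|-|S|\geq1$.}

Let $Y$ have codimension at most two, so that $\mu_Y(S\Delta T)<1/4$. If $S$ and $T$ differ on $Y$ then $S$ is not layered there, and so
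\[
|S\cap Y|\leq\lfloor2|Y|/3\rfloor\leq|T\cap Y|.
\]
If the claim fails, it follows that $|S\cap Y|=|T\cap Y|$ for every $Y$ of codimension at most two, and that $S$ and $T$ agree on every such $Y$ where $T$ has positive excess.

Choose $Y$ of odd dimension and codimension at most one on which $S$ and $T$ differ. The excess of $T$ on a facet of $Y$ is $1/3$ or $-2/3$. Its excess on $Y$ is at least $-2/3$, so of any two opposite facets one has positive excess, and $S$ and $T$ agree on it. Hence they differ at exactly one vertex of $Y$. This contradicts $|S\cap Y|=|T\cap Y|$.

\medskip
Choose $k_0\geq4$ so that both claims hold in all dimensions $l\geq k_0$. For a subcube $Y$ of such a dimension we have $\phi(Y)\geq0$, and $\phi(Y)\geq2^{-l}$ if $S$ is not layered on $Y$.

Let $Y^0,Y^1$ be opposite facets of $Y$. If $S\cap Y$ is at relative distance less than $1/16$ from a layered set, then the restrictions of this set are the unique nearest layered sets on $Y^0$ and $Y^1$. So $\phi(Y)$ is the mean of $\phi(Y^0)$ and $\phi(Y^1)$. Otherwise these two quantities differ by at most $2\cdot2^{-l}$, since each of the three layered sets involved has excess at most $2/3$ in absolute value. By Claim 1 this difference is at most $\phi(Y)/l^2$. In both cases
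\[
\tfrac12\left(\phi(Y^0)+\phi(Y^1)\right)\leq(1+l^{-2})\phi(Y).
\]
As $\prod_{l>k}(1+l^{-2})\leq2$, the mean of $\phi$ over the $k$-dimensional subcubes is at most $2\phi(V_m)$. The lemma follows.
\qed

\bigskip
\emph{Proof of Theorem \ref{main:thm}: }
We begin with (i). Let $S\subseteq V_n$ be $G_d$-free, and put
\[
k_1=\max\{k_0,2^{2^L}+1\},\qquad\eta=2^{-L-2}.
\]
Let $H$ be the set of vertices $x$ such that, for a random $k_1$-set $K\subseteq[n]$, the probability that $S$ is not layered on $Q(x,K)$ is at least $\eta$. We shall bound the distance from $S$ to a nearest canonical set above by $O(\sqrt n\,|H|)$, and the difference in size below by $\Omega(|H|)$.

We first check the hypothesis of Lemma \ref{local:lem}. Let $X$ be a subcube of dimension at most $L$ that is disjoint from $H$. For large $n$, a union bound gives a $k_1$-set $K$, containing no direction of $X$, such that $S$ is layered on $Q(x,K)$ for every $x\in X$. Let $\ell_x$ be a corresponding linear colouring of $Q(x,K)$.

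By the pigeonhole principle there are distinct $a,b\in K$ with $\ell_x(x+e_a)=\ell_x(x+e_b)$ for every $x\in X$. Change the sign of each $\ell_x$ if necessary so that this common value is $\ell_x(x)+1$, and put $f(x)=\ell_x(x)$. Then $x$, $x+e_a$ and $x+e_a+e_b$ belong to $S$ exactly when $f(x)$, $f(x)+1$ and $f(x)+2$ respectively are non-zero. A copy of $G_d$ in $X$ that missed a colour of $f$ would therefore have a translate in $S$. So $f$ is $G_d$-polychromatic, and $S$ is canonical on $X$.

For each subcube $Y$ choose a canonical set $T_Y\subseteq Y$ nearest to $S\cap Y$, and now write
\[
\rho(Y)=\mu_Y(S\Delta T_Y),\qquad\psi(Y)=\mu_Y(T_Y)-\mu_Y(S).
\]
Lemma \ref{local:lem} gives
\begin{equation}\label{rho:eq}
\rho(Y)\leq C_1\sqrt{\dim Y}\,\mu_Y(H).
\end{equation}
Let $Y_m$ be a random $m$-dimensional subcube, and put $a_m=\E\,\psi(Y_m)$, $\delta=2^{-4r-3}$ and $C_2=C_1/\delta$. By (\ref{rho:eq}) and Markov's inequality,
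\begin{equation}\label{far:eq}
\PP(\rho(Y_m)\geq\delta)\leq C_2\sqrt m\,\mu(H).
\end{equation}

We next show that $a_m$ changes very little with $m$. Distinct canonical sets differ on a set of density at least $2^{-r}$. So if $\rho(Y)<\delta$, the restriction of $T_Y$ is the unique nearest canonical set on each facet, and $\psi(Y)$ equals the mean of $\psi$ over the facets. For any other $m$-dimensional $Y$, (\ref{size:eq}) shows that these two quantities differ by at most $2\epsilon_{m-1}$. Hence for $1\leq k\leq n$, by (\ref{far:eq}),
\begin{equation}\label{drift:eq}
a_n\geq a_k-2C_2\,\mu(H)\sum_{m>k}\sqrt m\,\epsilon_{m-1}.
\end{equation}

It remains to bound $a_k$ from below, where $k\geq k_1$ is a large constant. At any vertex $z$, the pairs $\{i,j\}$ with $Q(z,\{i,j\})\subseteq S$ form a graph with no $K_{\lceil d/2\rceil,\lfloor d/2\rfloor}$. By Theorem \ref{kst:thm} there are $o(n^2)$ such pairs. Each square in $Q(x,K)$ has the form $Q(x+e_A,\{i,j\})$ with $i,j\notin A$. Take a random ordered $k$-set $K$ and, for each of the boundedly many positions of such a square, reveal $A$ before $i$ and $j$. This shows that, for every $x$, a random $k$-dimensional subcube through $x$ contains a square of $S$ with probability at most $\xi$, where $\xi=\xi(n,k,d)\to0$ as $n\to\infty$.

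Write $Y=Y_k$, and let $\mathcal A$ be the event that $Y$ meets $H$ and $S\cap Y$ is $V_2$-free. If $Y$ misses $H$ then $\psi(Y)=0$ by (\ref{rho:eq}). The probability that $Y$ meets $H$ and contains a square of $S$ is at most $2^k\xi\mu(H)$. So
\begin{equation}\label{ak1:eq}
a_k\geq\E[\psi(Y)1_{\mathcal A}]-2^k\xi\mu(H).
\end{equation}

Suppose that $\mathcal A$ holds and $\rho(Y)<\delta$. For each pair of directions, the proportion of squares contained in $T_Y$ is at most $4\delta<2^{-4r}$. So $T_Y$ is $V_2$-free by Lemma \ref{basic:lem} (ii). For large $k$, Lemma \ref{recolour:lem} (applied to $G_2$) and Lemma \ref{small:lem} show that $T_Y$ is layered. It is then the unique nearest layered set, and $\psi(Y)=\phi(Y)$. On the rest of $\mathcal A$ we have $|\psi(Y)-\phi(Y)|\leq2\epsilon_k$ by (\ref{size:eq}). Thus (\ref{far:eq}) gives
\begin{equation}\label{ak2:eq}
\E[\psi(Y)1_{\mathcal A}]\geq\E[\phi(Y)1_{\mathcal A}]-2C_2\sqrt k\,\epsilon_k\,\mu(H).
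\end{equation}

Finally choose a random $k_1$-dimensional subcube $Y'\subseteq Y$ and a random $x\in Y'$. Given any value of $x$ in $H$, with probability at least $\eta-\xi$ the set $S$ is not layered on $Y'$ and is $V_2$-free on $Y$. So Lemma \ref{square:lem} gives
\begin{equation}\label{ak3:eq}
\E[\phi(Y)1_{\mathcal A}]\geq2^{-k_1-1}(\eta-\xi)\mu(H).
\end{equation}

The constant $c_1=2^{-k_1-1}\eta$ does not depend on $k$, and $\epsilon_m$ decays exponentially. Choosing first $k$ and then $n_0$ large in terms of $d$, we obtain $a_n\geq c_1\mu(H)/2$ from (\ref{drift:eq})--(\ref{ak3:eq}). For $T=T_{V_n}$, (\ref{rho:eq}) now gives
\[
\mu(S\Delta T)\leq C_1\sqrt n\,\mu(H)\leq\frac{2C_1}{c_1}\sqrt n\,(\mu(T)-\mu(S)).
\]
This is the required inequality. If $S$ has maximum size then $|T|\leq|S|$, since $T$ is $G_d$-free, and so $S=T$.

\medskip
Part (ii) follows from (i), Theorem \ref{reg:thm} and (\ref{size:eq}).

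\medskip
For (iii) we use a variant of the example in \cite{JT}. Let $w=\lfloor n/2\rfloor$ and
\[
S=\{x:|x|<w,\ |x|\not\equiv0\bmod3\}\cup\{x:|x|>w,\ |x|\not\equiv1\bmod3\}.
\]
This set does not meet three consecutive layers, so it is $V_2$-free. By unimodality of the binomial coefficients its density is $2/3-O(n^{-1/2})$.

Let $S_0=\{x:|x|\not\equiv0\bmod3\}$. Apart perhaps from layer $w$, the set $S\Delta S_0$ consists of two out of every three layers above $w$. Hence $\E[1_{S\Delta S_0}(x)(2|x|-n)]=\Omega(\sqrt n)$. If $T$ is canonical then $1_{T\Delta S_0}=(1_T-1_{S_0})^2$ has degree at most $2r$, so by Lemma \ref{basic:lem} (iv) the corresponding expectation for $T$ is at most $2r$. By Cauchy--Schwarz the two expectations differ by at most $\sqrt{n\mu(S\Delta T)}$. So $\mu(S\Delta T)=\Omega(1)$.
\qed

\bigskip
\emph{Proof of Theorem \ref{g3:thm}: }
The canonical sets are identified by Lemma \ref{small:lem}. By Theorem \ref{main:thm}, a largest $G_3$-free set is therefore the inverse image of a layered subset of $V_m$ under a map taking the parities of $m\geq\lceil n/2\rceil$ blocks. Its size is at most $2^{n-m}\lceil2^{m+1}/3\rceil$. This is non-increasing in $m$, so (\ref{block:eq}) holds with equality.
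\qed

\bigskip
\emph{Proof of Theorem \ref{gamma:thm}: }
Let $\beta(m)$ be the maximum of $|\E\,\omega^f|$ over the proper $G_d$-polychromatic colourings of $V_m$. If $f$ and $g$ are two such colourings on disjoint sets of coordinates, then so is $f(x)+g(y)$. Indeed, a copy of $G_d$ that uses directions from both sets contains a square with one direction in each, and this square has three colours.

So $\beta$ is supermultiplicative, with $\beta(1)=1/2$. By Fekete's lemma we may define $\gamma_d$ by
\[
2^{-\gamma_d}=\lim_{m\to\infty}\beta(m)^{1/m}=\sup_m\beta(m)^{1/m}.
\]
For large $n$ we have
\[
\tfrac13\beta(n)\leq\frac{\exc(n,G_d)}{2^n}-\tfrac23\leq\tfrac23\beta(n-D)\leq2^D\beta(n).
\]
For the first inequality, add a constant to an optimal colouring so that $\mathrm{Re}\,\E\,\omega^f\leq-\beta(n)/2$, and use (\ref{omega:eq}). For the second, write an extremal set as $T_f$ with $f$ polychromatic, and fix $D$ coordinates that include all the irregular ones. The colouring is proper on each resulting subcube, and (\ref{omega:eq}) applies again. The third follows from supermultiplicativity.

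This proves the formula for $\exc(n,G_d)$. Theorem \ref{main:thm} (ii) gives $\gamma_d>0$, and (\ref{block:eq}) gives $\gamma_d\leq1/(d-1)$.

\medskip
For the lower bound on $\gamma_d$, let $f$ be proper and polychromatic. Suppose that the edge $\{x,x+e_i\}$ lies in two-coloured squares in $4^d$ directions. These squares all miss the same colour $u$. For two such directions $j,l$, at most one of $x+e_j+e_l$ and $x+e_i+e_j+e_l$ has colour $u$. Ramsey's theorem then gives $d$ directions that span a copy of $G_d$, based at $x$ or at $x+e_i$, which misses $u$. This is impossible, so $\partial_if$ has sensitivity less than $4^d$.

By Theorem \ref{huang:thm}, for some $t=2^{O(d)}$ and every $m>t$, the cube $V_m$ splits into subcubes of codimension $t$ that have $i$ as a direction and on which $\partial_if$ is constant. Since $|1+\omega^{\pm1}|=1$, this gives $\beta(m)\leq\frac12\beta(m-t-1)$. Hence $\gamma_d\geq1/(t+1)$.

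\medskip
For the upper bound, let $d$ be large, put $p=\lfloor d/2\rfloor$, and let $q\geq8$ be the largest power of two with $2q^{3/2}<p$. In $\FF_q^2$ let $A=\{(u,u^3):u\in\FF_q\}$, and let $X$ be the complement of $A+A$. Then $m=|X|\geq q^2-1-\binom q2>q^2/2$. Index the coordinates of $V_m$ by $X$. The $\FF_2$-linear map $\pi(x)=\sum_{v\in X}x_vv$ is onto $\FF_q^2$.

The set $Z=\pi^{-1}(A)$ has density $1/q$ and contains no edge, and every vertex has at most $q$ neighbours in it. Give $Z$ the colour $2$, and give every other vertex the colour $0$ or $1$ according to the parity of its weight. This colouring $f$ is proper, and $|\E\,\omega^f|\geq1/2-2/q\geq1/4$.

Since $p>q$, every copy of $G_d$ contains an edge disjoint from $Z$, and so receives the colours $0$ and $1$. Let $w\in\FF_q^2$ and let $X_1,X_2\subseteq X$ have size $p$. By Fourier expansion, Theorem \ref{weil:thm}, Cauchy--Schwarz and Parseval's identity, the number of pairs $(v_1,v_2)\in X_1\times X_2$ with $w+v_1+v_2\in A$ is at least $p^2/q-2p\sqrt q>0$. So every copy of $G_d$ also meets $Z$.

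Thus $f$ is polychromatic, $\beta(m)\geq1/4$, and $\gamma_d\leq2/m<4/q^2=O(d^{-4/3})$.
\qed

\section{Questions}
For large $n$, Theorem \ref{main:thm} reduces the calculation of $\exc(n,G_d)$ to a problem about $D$-regular colourings, but we have solved that problem only for $d\leq3$. The bounds in Theorem \ref{gamma:thm} are also far apart.

\begin{question}
What is the least $d$ for which $\gamma_d<1/(d-1)$? Is $\gamma_d$ bounded below by a fixed negative power of $d$?
\end{question}

Our argument uses the fact that each vertex of a $G_d$-free set lies in $o(n^2)$ squares of the set. This can fail when we forbid only $V_3$ with one vertex removed, so we do not recover Baber's result \cite{B} on the density of that configuration.

\begin{question}
Does Theorem \ref{main:thm} remain true when the complete bipartite graph in the definition of $G_d$ is replaced by a complete tripartite graph?
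\end{question}

\begin{thebibliography}{99}
\bibitem{AKS} N.~Alon, A.~Krech and T.~Szab\'o, Tur\'an's theorem in the hypercube, \emph{SIAM J. Discrete Math.} 21 (2007), 66--72.
\bibitem{B} R.~Baber, Tur\'an densities of hypercubes, arXiv:1201.3587.
\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and D.~Zuckerman, Optimal testing of Reed--Muller codes, \emph{Proc. FOCS} (2010).
\bibitem{CHLT} E.~Chattopadhyay, P.~Hatami, S.~Lovett and A.~Tal, Pseudorandom generators from the second Fourier level and applications to AC0 with parity gates, \emph{Proc. ITCS} (2019).
\bibitem{CFGS} F.~R.~K.~Chung, Z.~F\"uredi, R.~L.~Graham and P.~Seymour, On induced subgraphs of the cube, \emph{J. Combin. Theory Ser. A} 49 (1988), 180--187.
\bibitem{EIL} D.~Ellis, M.-R.~Ivan and I.~Leader, Tur\'an densities for daisies and hypercubes, arXiv:2401.16289.
\bibitem{Ha} L.~H.~Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.
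\bibitem{H} H.~Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.
\bibitem{JT} J.~R.~Johnson and J.~Talbot, Vertex Tur\'an problems in the hypercube, \emph{J. Combin. Theory Ser. A} 117 (2010), 454--465; arXiv:0904.1479.
\bibitem{JE} K.~A.~Johnson and R.~Entringer, Largest induced subgraphs of the $n$-cube that contain no 4-cycles, \emph{J. Combin. Theory Ser. B} 46 (1989), 346--355.
\bibitem{K} E.~A.~Kostochka, Piercing the edges of the $n$-dimensional unit cube (in Russian), \emph{Diskret. Analiz} 28 (1976), 55--64.
\bibitem{KST} T.~K\H ov\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
\bibitem{N} N.~Nisan, CREW PRAMs and decision trees, \emph{SIAM J. Comput.} 20 (1991), 999--1007.
\bibitem{P} M.~Peji\'c, On Tur\'an problems for hypercubes, daisies and hypergraph products, arXiv:2611.25244.
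\bibitem{S} H.-U.~Simon, A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute nondegenerated Boolean functions, \emph{Proc. FCT}, Lecture Notes in Comput. Sci. 158 (1983), 439--444.
\bibitem{T} M.~Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, \emph{Geom. Funct. Anal.} 3 (1993), 295--314.
\bibitem{W} A.~Weil, On some exponential sums, \emph{Proc. Nat. Acad. Sci. USA} 34 (1948), 204--207.
\end{thebibliography}

\end{document}
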